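\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dv}{\mathrm{div}}
\begin{document}

\title{Sharp bounds on the interior volume of charged BTZ\\ and other stationary AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly charge, or other matter, can change the growth of the maximal volume inside an anti-de Sitter black hole. For a stationary black hole in $d+1$ dimensions with a stable horizon and an invariant maximal slice, we prove that the strong energy condition limits the late time growth rate to $l\kappa A_H/\sqrt d$. Here $l$ is the AdS length, $\kappa$ the surface gravity and $A_H$ the horizon area. The constant is sharp in every dimension, and the horizon Killing field is the only symmetry assumed. In 2+1 dimensions we show that adding the dominant energy condition gives the sharp lower bound $l\kappa A_H/2$. We also solve for the growth rate of the rotating charged BTZ black hole in closed form. Between zero charge and extremality, its ratio to $l\kappa A_H$ rises monotonically through the whole allowed interval from $1/2$ to $1/\sqrt2$. Finally we apply the bounds to the entropy of a massless scalar field in the interior.
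\end{abstract}
\maketitle

\section{Introduction}
The horizon of a stationary black hole carries two thermodynamic quantities, the temperature $T_H=\kappa/2\pi$ and the entropy $S_H=A_H/4G$. The space behind the horizon is harder to measure, because its size depends on the slicing. Christodoulou and Rovelli (CR) \cite{CR} chose the largest spacelike hypersurface ending on a given cut of the horizon. At late advanced time $v$ this hypersurface follows the limiting maximal slice of Reinhart \cite{BR}, and its volume grows at a constant rate $\Gamma$. The same rate enters the complexity--volume proposal \cite{SS}, where it is expected to scale as $T_HS_H$.

Maurya, Gutti and Nigam computed $\Gamma$ for the rotating BTZ black hole \cite{MGN1} and then included a charge $Q$, perturbatively for $Q\ll1$ and numerically otherwise \cite{MGN2}. With Bhattacharya they later compared $\Gamma$ with $T_HS_H$ for several solutions and found a coefficient that depends on the geometry \cite{MGNB}. Couch et al.\ \cite{CEJN} had obtained this coefficient for the neutral BTZ black hole and explained the general scaling by an order of magnitude estimate.

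The bounds known to us involve other quantities. Yang \cite{Yang} conjectured a bound by the mass and proved special cases. He noted that it fails for hyperbolic horizons and is weak near extremality, and suggested that a bound controlled by the temperature may exist. Engelhardt and Folkestad \cite{EF} proved a mass bound in spherical symmetry in more than three dimensions. Li and Yang \cite{LY} compared static symmetric black holes with Schwarzschild--AdS at fixed mass or entropy. Cavalletti and Mondino \cite{CM} bounded interior hypersurfaces by means of spacetime volume and the time left to the singularity.

In this work we prove, under the assumptions (i)--(iii) of Sec.~\ref{setup}, that
\begin{equation}\label{upper}
\Gamma\le\frac{l\kappa A_H}{\sqrt d}=\frac{8\pi Gl}{\sqrt d}\,T_HS_H
\end{equation}
in $d+1\ge3$ dimensions, and that the constant is optimal. The black hole may rotate, carry hair and be inhomogeneous. In 2+1 dimensions, if the dominant energy condition holds as well, we obtain
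\begin{equation}\label{window}
\frac12\le\mathcal R\equiv\frac{\Gamma}{l\kappa A_H}\le\frac1{\sqrt2}.
\end{equation}
We solve the problem of \cite{MGN2} for arbitrary charge and find that charged BTZ black holes realize every value in $[1/2,1/\sqrt2)$. At given $T_HS_H$, no such matter can therefore raise the growth rate beyond the limit approached by ordinary electric charge.

\section{General Setup}\label{setup}
In 2+1 dimensions we take $G=1/8$ and the action
\begin{equation}
I=\frac1{2\pi}\int d^3x\sqrt{-g}\Big(R+\frac2{l^2}-\frac\pi2\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\Big).
\end{equation}
The rotating charged black hole is obtained by boosting the static one \cite{Cl,MTZ}:
\begin{align}
ds^2&=-f\,d\hat t^{\,2}+\frac{dr^2}{f}+\gamma^2r^2(d\phi-\Omega\,dt)^2,\label{metric}\\
f&=\frac{r^2}{l^2}-M-q\ln\frac{r^2}{l^2},\qquad q=\frac{\pi Q^2}{4}.
\end{align}
Here $d\hat t=\gamma(dt-\Omega l^2d\phi)$, $\gamma=(1-\Omega^2l^2)^{-1/2}$, $|\Omega|l<1$, $\phi\sim\phi+2\pi$ and $\mathcal F=Q\,dr\wedge d\hat t/(\sqrt2\,r)$. The parameters $M$ and $Q$ refer to the rest frame. The line element used in \cite{MGN2} agrees with eq.~(\ref{metric}) without rotation, but does not solve the Einstein--Maxwell equations when charge and rotation are both present. The outer horizon $r=r_+$ is generated by $\xi=\partial_t+\Omega\partial_\phi$, and
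\begin{equation}\label{kA}
\kappa=\frac{f'(r_+)}{2\gamma},\qquad A_H=2\pi\gamma r_+ .
\end{equation}

More generally, let $\mathcal M$ be a smooth, stably causal spacetime of dimension $d+1$. Let a complete Killing field $\xi$ generate a bifurcate horizon with $\kappa>0$ and a compact connected bifurcation surface $B$ of area $A_H$. The normal exponential map of $B$ provides Kruskal coordinates $U_\pm$ near the horizon, with $\xi=\kappa(U_+\partial_+-U_-\partial_-)$. The proper time from $B$ is $\sigma=\sqrt{U_+U_-}$. The interior $\mathcal I=I^+(B)$ is bounded by the right and left future horizons. We do not extend it beyond an inner horizon. We assume the following.

\textbf{(i)} $\Ric(n,n)\ge d/l^2$ for all unit timelike $n$ in $\mathcal I$. In Einstein gravity with AdS length $l$, this is the strong energy condition for the matter.

\textbf{(ii)} The two future horizons have smooth cuts $C_R$ and $C_L$ whose expansion along the transverse future null normal is nonpositive. This is the usual stability condition for a black hole horizon.

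\textbf{(iii)} $\mathcal I$ has a smooth spacelike Cauchy surface $\Sigma_{ss}$ of zero mean curvature, which is a product of $\mathbb R$ with a compact section, with $\xi=\partial_t$ along $\mathbb R$. We call it the steady state hypersurface. Also, the causal past within $\overline{\mathcal I}$ of a compact set is compact.

The metric (\ref{metric}) has these properties. In 2+1 dimensions
\begin{equation}\label{ric3}
\Ric(n,n)=2/l^2+8\pi G(p_1+p_2),
\end{equation}
and for a Maxwell field the sum of the pressures is the square of the magnetic field. This gives (i). Condition (ii) holds because $g_{\phi\phi}=\gamma^2(r^2-\Omega^2l^4f)$ increases with $r$. The interior has the usual causal structure, and $\Sigma_{ss}$ is found in Sec.~\ref{exact}.

Let $C_R(v)$ be the cut $C_R$ moved by a time $v$ along $\xi$. We define $V_\Sigma(v)$ as the supremum of the volumes of compact achronal Lipschitz hypersurfaces in $\overline{\mathcal I}$ with boundary $C_L\cup C_R(v)$. The fixed cut $C_L$ replaces the inner end point of CR. No symmetry is imposed on the competing hypersurfaces.

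We write $\Gamma$ for the volume of $\Sigma_{ss}$ per unit $t$. The extrinsic curvature is $K(Y,Y')=g(\nabla_Yn,Y')$ with $n$ the future unit normal, and $H=\mathrm{tr}\,K$.

\section{Exact solution of the maximum volume}
\subsection{The comparison technique}\label{comparison}
We first check that $\Gamma$ is the growth rate of $V_\Sigma$, using the standard focusing argument for maximal hypersurfaces (compare \cite{BF}).

Let $S$ be an acausal spacelike hypersurface with $H=0$, and let $S'$ be an achronal Lipschitz hypersurface in its domain of dependence. Each point of $S'$ is joined to $S$ by a longest geodesic $c_x(\tau)$. It leaves some $x\in S$ normally and has no focal point before its end. In the coordinates $(\tau,x)$ the metric is $-d\tau^2+h_\tau$. For $j=(\det h_\tau/\det h_0)^{1/2}$, the Raychaudhuri equation and (i) give
\begin{equation}\label{ray}
\partial_\tau^2\ln j\le-\frac{d}{l^2}-\frac{(\partial_\tau\ln j)^2}{\dim S}.
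\end{equation}
Hence $j<1$ for $\tau\ne0$, and $|\tau|\le\pi l/2$ when $S=\Sigma_{ss}$. Each $c_x$ meets $S'$ at most once, at a time $\tau(x)$, and the metric induced on $S'$ is at most $h_{\tau(x)}$. Integrating over the foot points $x$, the area formula gives
\begin{equation}\label{comp}
\Vol(S')\le\int j(x,\tau(x))\,d\Vol_S\le\Vol(S).
\end{equation}

Now take $S=\Sigma_{ss}$. Its normal geodesics stay orthogonal to $\xi$, so $\xi$ is spacelike or zero in $\mathcal I$. It has no zero there, because the light cone of a fixed point would enclose a compact invariant subset of $\Sigma_{ss}$. By (iii) each $c_x$ reaches the horizon in the past. A timelike vector cannot be orthogonal to a nonzero null vector, so it arrives at $B$. Compactness of the section $t=0$ and invariance under $\xi$ then give, for small $\sigma$ along the geodesics with foot point at $t$,
\begin{equation}\label{ends}
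|j|\le C\sigma,\qquad C^{-1}\sigma\le e^{\mp\kappa t}U_\pm\le C\sigma .
\end{equation}
The letter $C$ denotes constants independent of $t$ and $v$.

Interior points with small $\sigma$ and $U_+\ge Ce^{\kappa v}$ lie in $I^+(C_R(v))$. For $v=0$ and $U_+=C$ this holds because the points are close to a later cut of the horizon, and the general case follows by flowing along $\xi$. So for large $t-v$, the geodesic $c_x$ lies outside $I^+(C_R(v))$ only while $\sigma\le Ce^{-\kappa(t-v)}$. The same holds at the left end. In particular, the part of $\mathcal I$ to the past of $\Sigma_{ss}$ and outside the future of the two cuts has compact closure.

A competing hypersurface avoids the chronological future of its boundary. By eqs.~(\ref{comp}) and (\ref{ends}), the foot points with $0\le t\le v$ contribute at most $\Gamma v$ to its volume, and the others contribute a bounded amount.

Conversely, the past of the section $t=0$ is compact. So there is a $t_0$ such that the part $t_0\le t\le v-t_0$ of $\Sigma_{ss}$ lies outside the causal future of the cuts. The closure of $\mathcal I\cap\partial I^+(\Sigma_{ss}\cup C_L\cup C_R(v))$ is a competitor containing this part. We conclude that
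\begin{equation}\label{linear}
V_\Sigma(v)=\Gamma v+O(1)\qquad(v\to\infty).
\end{equation}

\subsection{Steady state radius for arbitrary charge}\label{exact}
For $Q\neq0$ the metric (\ref{metric}) has two horizons when $M>q(1-\ln q)$. The outer one is given by the lower real branch of the Lambert function \cite{MKP},
\begin{equation}
r_+^2=-ql^2\,W_{-1}\big(-e^{-M/q}/q\big).
\end{equation}
Between the horizons, the hypersurfaces of constant $r$ are invariant Cauchy surfaces. Their volume per unit $t$ is $2\pi r\sqrt{-f}$ for every $\Omega$. The mean curvature vanishes where $(r^2f)'=0$, that is, where
\begin{equation}\label{sseq}
-f(r)=r^2/l^2-q .
\end{equation}
A solution exists by Rolle's theorem. With $s=2r^2/(ql^2)$, eq.~(\ref{sseq}) reads $se^{-s}=(2/q)e^{-1-M/q}$. Since $f<0$ requires $s>2$, the solution is unique, and we obtain
\begin{align}
r_{ss}^2&=-\frac{ql^2}{2}\,W_{-1}\Big(-\frac2q\,e^{-1-M/q}\Big),\label{rss}\\
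\Gamma&=2\pi r_{ss}\sqrt{r_{ss}^2/l^2-q}.\label{rate}
\end{align}
Equation (\ref{sseq}) is also the steady state equation of \cite{MGN2}. The expansion of eq.~(\ref{rss}) to order $Q^2$ reproduces the radius found there.

To see the effect of the charge, put $a=r_{ss}^2/(ql^2)$ and $b=r_+^2/(ql^2)$, both larger than one. From eqs.~(\ref{kA}), (\ref{sseq}) and (\ref{rate}),
\begin{equation}\label{ab}
\mathcal R=\frac{\sqrt{a(a-1)}}{b-1},\qquad b-\ln b=2a-1-\ln a .
\end{equation}
Thus $b$ increases with $a$, and differentiation gives
\begin{equation}
\frac{d\ln\mathcal R^2}{da}=\frac{2a-1}{a}\Big[\frac1{a-1}-\frac{2b}{(b-1)^2}\Big].
\end{equation}
This is negative when $a>(b^2+1)/2b$. As $2a-1-\ln a$ is increasing, eq.~(\ref{ab}) turns that condition into
\begin{equation}
\ln\frac{1+x^2}{2}+1-x>0,\qquad x=\frac1b\in(0,1).
\end{equation}
The left side vanishes at $x=1$ and has derivative $-(1-x)^2/(1+x^2)$, so the inequality holds.

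In the neutral limit $b/a\to2$. In the extremal limit $a-1\sim(b-1)^2/2$. Hence $\mathcal R$ increases strictly from $1/2$ to $1/\sqrt2$ as $x=\pi Q^2l^2/4r_+^2$ goes from $0$ to $1$, whatever the rotation.

\section{Upper bound on the maximum volume}
We now prove eq.~(\ref{upper}) for any black hole obeying (i)--(iii). The inequality is unchanged by rescaling the metric or $\xi$. In this section we may therefore set
\begin{equation}\label{units}
l=\sqrt d,\qquad\kappa=1/\sqrt2 .
\end{equation}
Then $\Ric(n,n)\ge1$, and we have to show $\Gamma\le\kappa A_H$.

\subsection{Variational problem with an auxiliary dimension}\label{aux}
We consider $\mathcal M\times\mathbb R$ with metric $g+dz^2$ and Killing field $\tilde\xi=\xi+\partial_z$, and we identify points related by the unit time flow of $\tilde\xi$. Condition (i) still holds, since a unit timelike vector projects to a timelike vector of length at least one. Adding a flat direction in this way resembles the elliptic regularization of Ilmanen \cite{Il}. We seek a maximal hypersurface $\tilde\Sigma$ bounded by the $\tilde\xi$ orbits of $C_L\times\{0\}$ and $C_R(v)\times\{0\}$.

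We use Bartnik's solution of the Dirichlet problem (\cite{Ba84}, Theorem 3.1 and Sec.~4; see also \cite{Ba88,CG}). Suppose a compact acausal spacelike hypersurface is smooth up to its boundary, and its domain of dependence has compact closure. Then that domain has a maximal Cauchy surface with the same boundary, which is smooth and spacelike up to the boundary.

To construct a spanning hypersurface, let the two cuts be at $U_\pm=U_\pm^0$, where $U_\pm^0$ are positive functions on $B$. For $s_\pm=U_\pm/U^0_\pm\in[0,1]$ and small $\epsilon>0$, take the zero set of
\begin{equation}
\Psi=U_+U_--\epsilon(1-s_+)(1-s_-).
\end{equation}
The Gauss lemma gives $\nabla(U_+U_-)=-2(U_+\partial_++U_-\partial_-)$. On the zero set we then find $g(\nabla\Psi,\nabla\Psi)=-4\epsilon+O(\epsilon^2)$ and $\xi(\Psi)=O(\epsilon)$. Its $\tilde\xi$ orbit has conormal $d\Psi-\xi(\Psi)dz$ at $z=0$, and is therefore spacelike. The orbit is acausal because it separates $\overline{\mathcal I}\times\mathbb R$, which future causal curves cannot leave.

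To get compactness we alter the future of $\Sigma_{ss}$. In Gaussian coordinates we replace it by $-d\tau^2+h_{\beta(\tau)}$, $0\le\tau<\infty$, where $\beta=\tau$ near zero, $\beta'>0$, and $\beta$ stays small. These spatial metrics are uniformly comparable with $h_0$. So all points of the new region with large $\tau$ or $|t|$ lie in the future of the cuts. Together with the compactness found in Sec.~\ref{comparison}, this shows that the domain of dependence has compact closure. Bartnik's theorem now gives $\tilde\Sigma$.

By eq.~(\ref{ray}) the level sets $\tau>0$ have negative mean curvature. At a positive maximum of $\tau$ on $\tilde\Sigma$, its mean curvature would be negative too. So $\tilde\Sigma$ lies in the unaltered region.

The solution is unique, because eq.~(\ref{comp}) would make each of two different solutions strictly smaller than the other. It is therefore invariant under $\tilde\xi$. The linearized operator $\tilde\Delta-|\tilde K|^2-\Ric(\tilde n,\tilde n)$ is invertible with Dirichlet conditions, so $\tilde\Sigma$ depends smoothly on $v$. We call its volume $\tilde V(v)$.

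Along a causal curve from the horizon to $\Sigma_{ss}\times\mathbb R$, the coordinate $z$ changes by at most $\pi l/2$. With $t_1=t_0+\pi l/2$, the part $t_1\le t-z\le v-t_1$ of $\Sigma_{ss}\times\mathbb R$ thus lies outside the causal future of $\partial\tilde\Sigma$. Past causal curves from this part reach the horizon before the cuts, so they cross $\tilde\Sigma$. Equation (\ref{comp}) with $S=\tilde\Sigma$ gives
\begin{equation}\label{Vtilde}
\tilde V(v)\ge\Gamma\,(v-2t_1).
\end{equation}
It remains to bound $d\tilde V/dv$.

\subsection{The divergence technique}
The section $z=0$ of $\tilde\Sigma$ is a compact spacelike hypersurface $\Sigma\subset\mathcal M$ with boundary $C_L\cup C_R(v)$. On it we write $\xi=Nn+X$ with $X$ tangent. The unit normal of $\tilde\Sigma$ is orthogonal to $\Sigma$ and to $\tilde\xi$, so $|N|<1$ and
\begin{equation}
\tilde n=F(n+N\partial_z),\qquad F=(1-N^2)^{-1/2}.
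\end{equation}
We define
\begin{equation}
\begin{gathered}
u=FN,\qquad\rho=|X|,\qquad e=X/\rho,\\
p=e(N),\qquad k=K(e,e).
\end{gathered}
\end{equation}
Since $\xi$ is nonzero and not timelike, $\rho>0$ and $\rho\ge|N|$. Below, $D$, $\dv$ and $\Delta$ are taken on $\Sigma$.

The flow of $\xi$ preserves the induced metric and the mean curvature. Their first variations give
\begin{gather}
D_{(i}X_{j)}=-NK_{ij},\label{kill}\\
\Delta N+X(H)=N\big(|K|^2+\Ric(n,n)\big).\label{jac}
\end{gather}
In particular $\dv X=-NH$ and $X(\rho)=-N\rho k$.

The unit tangent of $\tilde\Sigma$ orthogonal to $\Sigma$ is $Y=F(\tilde\xi-X)$, and the tangential part of $\partial_z$ is $FY$. Since $\partial_z$ is parallel and $u$ is its product with $\tilde n$, we have $F\tilde K(Y,Y)=Y(u)=-FX(u)$. The condition $\tilde H=FH+\tilde K(Y,Y)=0$ becomes
\begin{equation}\label{eom}
H=F^2X(N)=F^2\rho p .
\end{equation}
Equations (\ref{kill})--(\ref{eom}) give two divergence identities,
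\begin{align}
\dv(FX)&=0,\label{div1}\\
\dv(DN+HX)&=N\big(|K|^2-H^2+\Ric(n,n)\big).\label{div2}
\end{align}

On $C_R(v)$ the field $\xi$ is null, future directed and normal to the cut. So $\rho=N>0$ there, and $e$ is the outward normal. Evaluating $d\,g(\xi,\xi)=-2\kappa\,g(\xi,\cdot)$ on $e$, with $g(\xi,\xi)=\rho^2-N^2$, gives $\kappa=p+Nk$. The expansions along $n\pm e$ add up to $2(H-k)$. One vanishes and the other is nonpositive by (ii). Hence
\begin{equation}\label{bc}
p+HN\le\kappa\quad\text{on }C_R(v).
\end{equation}
The same statements hold on $C_L$ with $\xi$ replaced by $-\xi$.

On the right boundary of $\tilde\Sigma$ we have $\xi=u(\tilde n+\tilde e)$, where $\tilde e$ is the outward unit conormal, and the area element is $dA\,dz$. The first variation of volume and eq.~(\ref{div1}) give
\begin{equation}\label{flux}
\frac{d\tilde V}{dv}=\int_{C_R(v)}u\,dA=\int_{C_L}|u|\,dA .
\end{equation}

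We estimate this flux with the vector field
\begin{equation}
Z=\psi(N)\,(DN+HX)-\Phi(N,\rho)\,FX ,
\end{equation}
where the weights $\psi$ and $\Phi$ are odd in $N$ and $\psi'>0$. Then $Z$ is unchanged under $\xi\to-\xi$, so it is enough to consider $N\ge0$. Using $|DN|^2\ge p^2$, $|K|^2\ge k^2$ and $\Ric(n,n)\ge1$, we find
\begin{multline}\label{quad}
\dv Z\ge\alpha p^2-F\rho\,\Phi_N\,p\\
+N\psi\,(1+k^2)+FN\rho\,\Phi_\rho\,k ,
\end{multline}
where subscripts denote partial derivatives and
\begin{equation}
\alpha=\psi'(1+F^2\rho^2)-N\psi F^4\rho^2 .
\end{equation}
Minimizing over $p$ and $k$ shows that $\dv Z\ge0$ if $\alpha>0$ and
\begin{equation}\label{bulk}
F^2\rho^2\Big(\frac{\Phi_N^2}{\alpha}+\frac{N\Phi_\rho^2}{\psi}\Big)\le4N\psi
\quad\text{for }\rho\ge N>0.
\end{equation}
The case $N=0$ follows by continuity. By eq.~(\ref{bc}), the outward component of $Z$ on the boundary is at most $\kappa\psi-u\,\Phi(N,N)$. We will arrange that
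\begin{equation}\label{edge}
\kappa\psi(N)-u\,\Phi(N,N)\le\frac{\kappa-u}{\sqrt3}.
\end{equation}

\subsection{Choice of the weights}
We verify eqs.~(\ref{bulk}) and (\ref{edge}) in two ranges of $N$.

\textbf{Case (a).} When $0\le N\le1/\sqrt2$, so that $u\le1$, we take
\begin{equation}
\psi=N,\quad\Phi=N^2\chi,\quad\chi=\frac{3\sqrt3}{1+2w},\quad w=\sqrt2F\rho .
\end{equation}
Put $\eta=3\sqrt3\,w/(1+2w)^2$ and $\lambda=1+2/w^2$. Then
\begin{equation}
\begin{gathered}
\alpha=\tfrac12w^2(\lambda-u^2)>0,\\
\Phi_N=2N(\chi-u^2\eta),\qquad\rho\,\Phi_\rho=-2N^2\eta .
\end{gathered}
\end{equation}
Equation (\ref{bulk}) becomes $(\chi-u^2\eta)^2\le(\lambda-u^2)(1-u^2\eta^2)$, or
\begin{equation}\label{casea}
u^2(1-2\chi\eta+\lambda\eta^2)\le\lambda-\chi^2 .
\end{equation}
Both sides factorize:
\begin{align}
1-2\chi\eta+\lambda\eta^2&=\frac{(w-1)^2(16w^2+64w+55)}{(1+2w)^4},\label{fa}\\
\lambda-\chi^2&=\frac{2(w-1)^2(2w^2+6w+1)}{w^2(1+2w)^2}.\label{fb}
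\end{align}
The first expression is nonnegative, and the second exceeds it by
\begin{equation}
\frac{(w-1)^2(5w^2+20w+2)}{w^2(1+2w)^4}\ge0 .
\end{equation}
This proves eq.~(\ref{casea}) for $u\le1$.

For $\rho=N$ we have $w=\sqrt2u\le\sqrt2$ and $N^2=w^2/(2+w^2)$. Multiplied by $\sqrt6$, eq.~(\ref{edge}) reads
\begin{equation}
\frac{9w^3}{(2+w^2)(1+2w)}-\sqrt3N-(w-1)\ge0 .
\end{equation}
The Cauchy--Schwarz inequality gives $\sqrt3N\le3w/(2+w)$. So the left side is at least
\begin{equation}
\frac{2(w-1)^2(2+4w-2w^2-w^3)}{(2+w)(2+w^2)(1+2w)} .
\end{equation}
For $0\le w\le\sqrt2$ the cubic factor is at least $2(1+w-w^2)$, which is positive.

\textbf{Case (b).} When $1/\sqrt2\le N<1$, we take
\begin{equation}
\begin{gathered}
\psi=\frac F2,\qquad\Phi=\frac{3\sqrt3}{2(1+4\rho)}+\frac{m(N)}{\rho},\\
m=\frac37\Big(N-\frac1{\sqrt2}\Big)+\frac1{\sqrt6}\Big(\frac1{\sqrt2}-\frac1F\Big).
\end{gathered}
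\end{equation}
These agree with case (a) at $N=1/\sqrt2$, where $w=2\rho$. Now $\alpha=NF^3/2>0$, and eq.~(\ref{bulk}) becomes
\begin{equation}\label{caseb}
(\rho\,\Phi_N/u)^2+(\rho\,\Phi_\rho)^2\le1 .
\end{equation}
Let $y=1/u\in(0,1]$. Since $m'=3/7+u/\sqrt6$ and $1/\sqrt6<3/7$, we have
\begin{equation}
0<\frac{m'}{u}\le\frac37(1+y),\qquad0\le\frac m\rho\le\frac37(1-y).
\end{equation}
So the left side of eq.~(\ref{caseb}) is at most
\begin{equation}
E(\mu,y)=\frac9{49}(1+y)^2+\Big[\mu+\frac37(1-y)\Big]^2,
\end{equation}
where $\mu=6\sqrt3\,\rho/(1+4\rho)^2$ decreases for $\rho>1/4$. From $\rho\ge1/\sqrt2$ we get $\mu<0.51$. If $y\le1/2$, then $\rho\ge N\ge2/\sqrt5$ and $\mu<0.45$. The function $E$ is increasing in $\mu$ and convex in $y$. Equation (\ref{caseb}) therefore follows from
\begin{equation}
\begin{gathered}
E(0.51,1)<0.995,\qquad E(0.51,\tfrac12)<0.94,\\
E(0.45,0)<0.96 .
\end{gathered}
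\end{equation}

After division by $F$, eq.~(\ref{edge}) reads
\begin{multline}
\frac{3\sqrt3\,N}{2(1+4N)}+\frac37\Big(N-\frac1{\sqrt2}\Big)-\frac N{\sqrt3}\\
+\frac1{\sqrt{12}}-\frac1{\sqrt8}\ge0 .
\end{multline}
The left side is concave in $N$. It exceeds $0.006$ at $N=1/\sqrt2$ and $0.002$ at $N=1$, so it is positive in between.

\subsection{Maximum growth rate}
With these weights $Z$ is Lipschitz on $\Sigma$, and $\dv Z\ge0$ almost everywhere. The divergence theorem and eqs.~(\ref{flux}) and (\ref{edge}) give
\begin{equation}
0\le\int_\Sigma\dv Z\le\frac2{\sqrt3}\Big(\kappa A_H-\frac{d\tilde V}{dv}\Big).
\end{equation}
Together with eq.~(\ref{Vtilde}), this yields
\begin{equation}
\Gamma\,(v-2t_1)\le\tilde V(0)+\kappa A_Hv
\end{equation}
for all large $v$. Hence $\Gamma\le\kappa A_H$ in the units (\ref{units}), and eq.~(\ref{upper}) is proved.

For $d=2$, Sec.~\ref{exact} shows that the constant cannot be lowered. For $d\ge3$ take the static vacuum black holes with compact hyperbolic horizon, for which
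\begin{equation}
f=\frac{r^2}{l^2}-1-\frac{M_0}{r^{d-2}},\qquad
\frac{f''}{2}+\frac{(d-1)f'}{2r}=\frac d{l^2}.
\end{equation}
Near extremality they have two horizons and obey (i)--(iii), with $\Sigma_{ss}$ at the maximum of $r^{d-1}\sqrt{-f}$. As $r_+-r_-\to0$, we have $f''\to2d/l^2$ between the horizons. Thus
\begin{equation}
\kappa\sim\frac{d\,(r_+-r_-)}{2l^2},\qquad\frac{\Gamma}{A_H}\sim\frac{\sqrt d\,(r_+-r_-)}{2l},
\end{equation}
and $\Gamma/(l\kappa A_H)\to1/\sqrt d$. The bound is sharp in every dimension.

\section{Lower bound on the maximum volume}
We return to general $l$ and $\kappa$ and take $d=2$. Besides (i) and (iii), we assume the Einstein equations with matter obeying the dominant energy condition. The argument follows the pattern of Geroch's monotonicity proof \cite{Geroch}, applied to slices of constant mean curvature.

We identify points of $\mathcal I$ under the unit time flow of $\xi$. The Cauchy surfaces become tori, and $\Sigma_{ss}$ has volume $\Gamma$. For small $\sigma$, the level sets of $\sigma$ are Cauchy surfaces with volume $\kappa A_H\sigma[1+O(\sigma)]$ and mean curvature $1/\sigma+O(1)$.

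We use Gerhardt's theorem \cite{Ge,Ba84}. Suppose a compact Cauchy surface has mean curvature above a constant $H$, and a later one has mean curvature below $H$. Then a smooth Cauchy surface of mean curvature $H$ lies between them. This gives a surface $\Sigma_H$ for each $H>0$, located at $\sigma=1/H+O(H^{-2})$ when $H$ is large. By (i) these surfaces are unique and ordered \cite{BF,Ge}. By the implicit function theorem they smoothly foliate the region between the horizon and $\Sigma_0=\Sigma_{ss}$.

Let $\Gamma(H)$ be the volume of $\Sigma_H$. Since $H>0$, eq.~(\ref{ray}) still gives $j\le1$ to the past of $\Sigma_H$. Applying eq.~(\ref{comp}) to a level set $\sigma=1/H-O(H^{-2})$ in that past, we get
\begin{equation}\label{liminf}
\liminf_{H\to\infty}H\,\Gamma(H)\ge\kappa A_H .
\end{equation}

With $-H$ as time, the lapse $L$ obeys
\begin{equation}\label{lapse}
-\Delta L+\big(|K|^2+\Ric(n,n)\big)L=1,
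\end{equation}
so $L>0$ by the maximum principle, and $\Gamma'(H)=-H\int L$. The Gauss equation and eq.~(\ref{ric3}) give
\begin{multline}
|K|^2+\Ric(n,n)=H^2+\frac4{l^2}+R^{(2)}\\-8\pi G(2\varepsilon-p_1-p_2),
\end{multline}
where $\varepsilon$ is the energy density and $R^{(2)}$ is the scalar curvature of $\Sigma_H$. The dominant energy condition gives $p_i\le\varepsilon$, and $\int R^{(2)}=0$ on a torus. Dividing eq.~(\ref{lapse}) by $L$ and integrating, we find
\begin{equation}\label{invL}
\int\frac1L\le\Big(H^2+\frac4{l^2}\Big)\Gamma(H)-\int\frac{|DL|^2}{L^2}.
\end{equation}
The Cauchy--Schwarz inequality now gives $\int L\ge\Gamma(H)/(H^2+4/l^2)$, and therefore
\begin{equation}\label{mono}
\frac{d}{dH}\Big[\Gamma(H)\sqrt{H^2+4/l^2}\,\Big]\le0 .
\end{equation}
Comparing $H=0$ with eq.~(\ref{liminf}), we obtain $\Gamma\ge l\kappa A_H/2$. This completes the proof of eq.~(\ref{window}).

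The neutral BTZ black hole attains the lower bound. Conversely, equality makes the bracket in eq.~(\ref{mono}) constant. Then $L$ is constant on each leaf, and the pressure equals $\varepsilon$ in every direction. The dominant energy condition forces the momentum density to vanish, and energy conservation reads $n(\varepsilon)=-2H\varepsilon$. So $\varepsilon\,\Gamma(H)^2$ is constant along the normal lines.

Now $\Gamma(H)\to0$ at the horizon. Meanwhile $\varepsilon$ equals the trace of the stress tensor, which is smooth and invariant under $\xi$, and so stays bounded there. It follows that $\varepsilon=0$. The lower bound is thus strict whenever there is matter between the horizon and $\Sigma_{ss}$.

\section{Entropy of a scalar field on the steady state hypersurface}
We now apply eq.~(\ref{window}) to the quasi-static model of \cite{MGN2}. The model is a further physical assumption, used only in this section. It assigns to a massless scalar field the entropy
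\begin{equation}
S_\Sigma=\frac{3\zeta(3)}{2\pi}\,T_H^2V_\Sigma ,
\end{equation}
and lets the black hole lose energy at the rate $\sigma_{SB}A_HT_H^3/2\pi$ with fixed charge and angular momentum.

Consider a long interval $\Delta v$ during which the black hole parameters are effectively constant. The first law gives $\Delta S_H=-\sigma_{SB}A_HT_H^2\Delta v/2\pi$. To leading order, eq.~(\ref{linear}) gives $\Delta V_\Sigma=\Gamma\Delta v$. Hence
\begin{equation}
-\frac{\Delta S_\Sigma}{\Delta S_H}=\frac{6\pi\zeta(3)}{\sigma_{SB}}\,lT_H\,\mathcal R .
\end{equation}
In \cite{MGN2} the entropy was integrated over the mass at small charge, which produced inverse powers of $\ln(r_+/l)$. The increments at a given temperature behave more simply. The charge enters only through $\mathcal R$, and changes their ratio by a factor smaller than $\sqrt2$.

\section{Conclusions}
We have shown that the maximal interior volume of a stationary AdS black hole obeying (i)--(iii) is $\Gamma v+O(1)$, with $\Gamma\le l\kappa A_H/\sqrt d$ and an optimal constant. This is a temperature bound of the kind suggested in \cite{Yang}. It applies to any compact horizon topology, and it needs neither a mass nor fall-off conditions at infinity. If the late time complexity growth is identified as usual with $\Gamma/Gl$, the bound reads $d\mathcal C/dt\le8\pi T_HS_H/\sqrt d$.

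In 2+1 dimensions the dominant energy condition adds the lower bound $\Gamma\ge l\kappa A_H/2$, with equality only if the region between the horizon and the steady state hypersurface is empty. The exact solution (\ref{rss})--(\ref{rate}) shows that the charged BTZ family runs monotonically from the lower bound towards the upper one.

Our proof of the lower bound uses the Gauss--Bonnet theorem and is limited to 2+1 dimensions. Its analogue in higher dimensions, and the extension of both bounds to dynamical horizons, are left for future work.

\end{document}
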